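# Twist-3 Heavy Flavor Contributions to the Electroweak Structure Functions $g_2$ and $g_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the $O(\alpha_s)$ heavy flavor contributions to $g_2$ and $g_3$ through twist 3 in closed form. The result holds for arbitrary vector and axial couplings, for two different quark masses, and at fixed energy fraction of the produced quark. For neutral currents, $g_3$ consists at this order of $C$-odd twist-3 terms only. So does the difference between quark and antiquark production by a photon. We also obtain, to all orders, the twist-2 relation which replaces the Wandzura–Wilczek relation when the quark is tagged.

## 1 Introduction

Blümlein, Ravindran and van Neerven [1] showed that the twist-2 heavy flavor part of $g_2$ follows from that of $g_1$ by the Wandzura–Wilczek relation [2], to all orders. Since then the leading order result for $g_1$ [3] has been extended to next-to-leading order [4], and to two and three loops at $Q^2\gg m^2$ [5]. The longitudinal electroweak structure functions with two masses were given in [6]. Where these papers treat $g_2$ or the parity violating function $g_3$, they do so through the twist-2 relations [1,2,7].

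For transverse polarization, however, twist 3 enters with the same power of $1/Q$ as twist 2. Its electroweak contributions are known at Born level [7]. The $O(\alpha_s)$ coefficient functions are known for photon exchange and light quarks [8–10], where only the $f^{abc}$ three-gluon correlator appears. The $C$-odd $d^{abc}$ correlator has been studied through its evolution [11] and in open charm asymmetries at large transverse momentum [12,13]. Twist-3 correlators are now being fitted to data [14]. We know of no published gluonic twist-3 coefficient function for $g_3$, even for massless quarks.

In this paper we calculate the $O(\alpha_s)$ heavy flavor terms of $g_2$ and $g_3$ for neutral and charged currents, with both three-gluon correlators and the quark–gluon correlators. We keep the dependence on the energy fraction of the heavy quark throughout. The main results are Eqs. (8), (31) and (32). The tools are the background field method [15], the light-front Dirac equation in an external field [16], and the use of a Lorentz generator to separate twists [17]. Operator identities of the kind derived in Section 4 appear in [10,18].

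## 2 The hadronic tensor and its twist-2 part

We consider the current

$$J^\mu=\bar\psi_1\gamma^\mu(c_RP_R+c_LP_L)\psi_2,\qquad c_{R,L}=g_V\pm g_A,\tag{1}$$

with real couplings and masses $m_1,m_2>0$. A neutral current has $m_1=m_2$ and also couples to light quarks, with $c^q_{R,L}=g_V^q\pm g_A^q$. The $\gamma Z$ interference is the cross term for $J=J^\gamma+J^Z$. We assume collinear factorization through twist 3, with only light partons in the nucleon. Relative corrections $M^2/Q^2$ are dropped, where $M$ is the nucleon mass and $S^2=-M^2$.

Let $p$ be the momentum of the produced quark and $\zeta=P\cdot p/P\cdot q$. For a smooth weight $\omega$ define

$$W_{\mu\nu}[\omega]=\frac1{4\pi}\sum_X(2\pi)^4\delta^4(P+q-p_X)\,\omega(\zeta)\,\langle P,S|J_\mu^\dagger|X\rangle\langle X|J_\nu|P,S\rangle ,\tag{2}$$

where $X$ contains the heavy pair. The inclusive case is $\omega=1$. In the convention of [7] the spin dependent part is, up to terms containing $q_\mu$ or $q_\nu$,

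$$\begin{aligned}P\!\cdot\! q\;W_{\mu\nu}={}&i\varepsilon_{\mu\nu\lambda\sigma}q^\lambda\Big[S^\sigma(g_1+g_2)-\frac{S\cdot q}{P\cdot q}P^\sigma g_2\Big]+\frac{P_\mu S_\nu+S_\mu P_\nu}{2}\,g_3\\&+S\!\cdot\! q\Big[\frac{P_\mu P_\nu}{P\cdot q}(g_4-g_3)-g_{\mu\nu}g_5\Big].\end{aligned}\tag{3}$$

For any vector we write $v^\pm=v^0\pm v^3$, $v_c=v^1+iv^2$ and $\bar v_c=v^1-iv^2$. We take $P$ and $q$ collinear, with $q^+=1$, $q^-=-Q^2$ and $P^-=s\equiv Q^2/x$. The polarization vectors are $\epsilon_\pm=(0,1,\pm i,0)/\sqrt2$ and $\epsilon_0=(q+2xP)/Q$. For $W_{\lambda'\lambda}=\epsilon^{*\mu}_{\lambda'}W_{\mu\nu}\epsilon^\nu_\lambda$, Eq. (3) gives

$$\begin{aligned}S=P:&\quad W_{++}+W_{00}=G_+^\parallel,& G^\parallel_\pm&=g_1\pm\frac{g_4}{2x},\\ S=S_\perp:&\quad W_{0+}=-\frac{\sqrt2\,QS_c}{s}\,G_+^\perp,& G_\pm^\perp&=g_1+g_2\pm\frac{g_3}{4x}.\end{aligned}\tag{4}$$

By parity, $G_-$ follows from $G_+$ by exchanging all right-handed and left-handed couplings. An imaginary part of $G^\perp$ describes a $T$-odd asymmetry, and $g_2,g_3$ refer to the real part.

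Let $\hat W(k)$ be the helicity difference of the tensor (2) for an on-shell parton of momentum $k$, at any order in $\alpha_s$. For longitudinal polarization $W=\int (dy/y)\,\Delta f(y)\,\hat W(yP)$, summed over partons. A twist-2 operator of spin $N$ has a matrix element proportional to $S^{(\mu_1}P^{\mu_2}\cdots P^{\mu_N)}$. This tensor is obtained by applying $N^{-1}S\cdot\partial/\partial P$ to $P^{\mu_1}\cdots P^{\mu_N}$. The twist-2 part for general $S$ is therefore

$$W^{\rm II}=\int_0^1dy\int_y^1\frac{dy'}{y'}\Delta f(y')\;S\cdot\frac{\partial\hat W}{\partial k}\Big|_{k=yP}.\tag{5}$$

For $\omega=1$ this is the light-cone expansion. For general $\omega$ we take (5) as the definition of the twist-2 part. It corresponds to the Wandzura–Wilczek approximation of collinear factorization, cf. [19].

With $\theta=S_\perp/(ys)$, the infinitesimal Lorentz transformation

$$\delta v_\perp=\theta\,(v^-+Q^2v^+),\qquad \delta v^+=2\theta\cdot v_\perp,\qquad \delta v^-=2Q^2\theta\cdot v_\perp\tag{6}$$

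leaves $q$ fixed and shifts $k=yP$ by $S_\perp$. Here $\theta\cdot v_\perp$ is the Euclidean product. By covariance, the shift of $k$ is equivalent to $\epsilon\to\epsilon-\delta\epsilon$ and $\omega(p^+)\to\omega(p^++\delta p^+)$. One has

$$\delta\epsilon_0=\sqrt2Q(\theta_c\epsilon_+^*+\bar\theta_c\epsilon_-^*),\qquad\delta\epsilon_+=\sqrt2Q\,\theta_c\,\epsilon_0 .$$

The terms with $\bar\theta_c$ vanish by conservation of $J_z$, which leaves

$$\delta\hat W_{0+}=\theta_c\Big\{-\sqrt2Q\,(\hat W_{++}+\hat W_{00})[\omega]+\hat W_{0+}[\omega'\bar p_c]\Big\}.\tag{7}$$

Inserting this into (5), we obtain to all orders

$$G_+^{\perp,\rm II}[\omega](x)=\int_x^1\frac{dy}{y}\Big\{G_+^\parallel[\omega]+H_+[\omega]\Big\}(y),\qquad H_+[\omega]=-\frac{W_{0+}[\omega'\bar p_c]}{\sqrt2\,Q}\Big|_{S=P}.\tag{8}$$

The function $H_+$ is a $p_\perp$-weighted azimuthal asymmetry on a longitudinally polarized nucleon. It vanishes for $\omega=1$. Eq. (8) then reduces to the relation of [1] and to $g_3=2x\int_x^1dy\,g_4/y^2$ [7].

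## 3 The heavy quark pair in the field of the nucleon

### 3.1 Fields and vertices

Let $\Pi^\mu=i\partial^\mu+gA^\mu$, $\Pi\equiv\Pi_c$ and $\bar\Pi\equiv\bar\Pi_c$. In the gauge $A^-=0$ one has $\Pi^-=i\partial_t$ with $t=x^+/2$. We define

$$[\Pi^-,\Pi]=if,\quad[\Pi^-,\bar\Pi]=i\bar f,\quad[\Pi^-,\Pi^+]=iE,\quad[\bar\Pi,\Pi]=2B,\tag{9}$$

and $\varphi=B+iE/2$, $\bar\varphi=B-iE/2$. The Jacobi identity and the Yang–Mills equation give

$$[\bar\Pi,f]=\dot\varphi-ij,\qquad[\Pi,\bar f]=-\dot{\bar\varphi}-ij,\qquad j=g^2t^a\sum_q\bar q\gamma^-t^aq .\tag{10}$$

In a nucleon matrix element $f$ and $\bar f$ count as one power of $M/Q$, while $B$, $E$ and $j$ count as two. Since $W_{0+}$ carries $J_z=1$, only odd powers occur. A single field has no color trace, so the expansion starts at third order. For the same reason $[\Pi,\Pi^+]$ and $[\bar\Pi,\Pi^+]$ can be dropped.

We need the spin dependent parts of

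$$\begin{gathered}O(t),\,U(t),\,\bar U(t),\,\mathcal J(t)=\langle{\rm tr}\,f(0)X(t)\rangle\quad\text{for }X=\bar f,\,\varphi,\,\bar\varphi,\,j,\\ \mathcal N(t_1,t_2,t_3)=\langle{\rm tr}\,[f(t_1),f(t_2)]\bar f(t_3)\rangle,\qquad\mathcal D(t_1,t_2,t_3)=\langle{\rm tr}\,\{f(t_1),f(t_2)\}\bar f(t_3)\rangle .\end{gathered}\tag{11}$$

For $X=B$ and $X=E$ we write $U_B=(U+\bar U)/2$ and $U_E=-i(U-\bar U)$. The operation $PT$, combined with Hermitian conjugation, preserves $\Pi^\mu$ and reverses the order of factors, $t$ and $S$. Hence $O,U,\bar U,\mathcal N$ are odd under reversal of all times, and $\mathcal J,\mathcal D$ are even.

In the chiral basis write $\psi_R=(\chi_+,R)$ and $\psi_L=(L,\chi_-)$. The Dirac equation becomes

$$R=\frac{\Pi\chi_++m\chi_-}{\Pi^+},\qquad L=\frac{m\chi_+-\bar\Pi\chi_-}{\Pi^+},\qquad i\partial_t\chi_\lambda=\frac{\Pi_\perp^2+m^2+\lambda B}{\Pi^+}\chi_\lambda .\tag{12}$$

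On the line of flavor 1 we have $\Pi^+=a$. On the line of flavor 2 we have $\Pi^+=-b$, with $b=1-a$.

For the longitudinal vertex we use $Q\,\epsilon_0\cdot J=q\cdot J+Q^2J^+$ and the divergence of the current,

$$q\cdot J\to m_R\,\psi_{1L}^\dagger\psi_{2R}+m_L\,\psi_{1R}^\dagger\psi_{2L},\qquad m_R=c_Rm_1-c_Lm_2,\quad m_L=c_Lm_1-c_Rm_2 .$$

As matrices between $\chi_1^\dagger$ and $\chi_2$, the vertices $V_0=Q\,\epsilon_0\cdot J$ and $V_+=-\sqrt2\,\epsilon_+\cdot J$ are

$$V_0=\begin{pmatrix}\ell_+&m_L\bar\Pi/ab\\-m_R\Pi/ab&\ell_-\end{pmatrix},\qquad V_+=\begin{pmatrix}-2c_R\Pi/b&-2\tilde m\\0&2c_L\Pi/a\end{pmatrix},\tag{13}$$

$$\ell_+=2Q^2c_R+\frac{m_Rm_1}{a}-\frac{m_Lm_2}{b},\quad \ell_-=2Q^2c_L+\frac{m_Lm_1}{a}-\frac{m_Rm_2}{b},\quad\tilde m=\frac{c_Lm_1}{a}+\frac{c_Rm_2}{b}.$$

Let $\mathcal U_1,\mathcal U_2$ be the evolution operators of (12). Then

$$\begin{aligned}W_{0+}&=-\frac1{\sqrt2Q}\int_0^1\!da\!\int_{-\infty}^\infty\!\frac{d\tau}{(4\pi)^2}\,e^{-iQ^2\tau}\,{\rm Tr}\big[V_0^\dagger(\tau)\,\omega\,\mathcal U_1(\tau,0)\,V_+(0)\,\mathcal U_2(0,\tau)\big]\\&\equiv-\frac1{\sqrt2Q}\int_0^1\!da\!\int\!\frac{d\tau}{(4\pi)^3}\,e^{-i\xi s\tau}\,\kappa\,\mathcal M(\tau),\end{aligned}\tag{14}$$

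with

$$\xi=x\rho,\qquad\rho=1+\frac{m_1^2}{aQ^2}+\frac{m_2^2}{bQ^2},\qquad\kappa=\frac{ab}{i\tau}.$$

The trace includes the nucleon expectation value and $\int d^2k/(2\pi)^2$, with $\Pi\to k_c+\Pi$. The free $k$-integral is Gaussian. It has the value $\kappa/4\pi$, and the mean of $k_c\bar k_c$ is $\kappa$.

Three helicity configurations contribute, each with a single factor $\Pi$. We denote the coefficient of $\Pi$ by $\nu$ and the other vertex by $\hat\nu$.

| $(\lambda_1,\lambda_2)$ | time of $\Pi$ | $\sigma$ | $\nu$ | $\hat\nu$ |
|---|---|---|---|---|
| $(+,+)$ | $0$ | $+1$ | $-2c_R/b$ | $\ell_+$ |
| $(-,-)$ | $0$ | $+1$ | $2c_L/a$ | $\ell_-$ |
| $(+,-)$ | $\tau$ | $-1$ | $m_L/ab$ | $-2\tilde m$ |

The sign $\sigma$ records the time at which $\Pi$ acts.

### 3.2 Terms with $B$ and $E$

From now on $\bar u=1-u$ for real fractions, and "av" denotes the average over $[0,\tau]$. We define

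$$\begin{gathered}\Xi(u\tau)=\Pi(u\tau)-\Pi_{\rm av}=\tau\!\int_0^1\!dv\,[v-\Theta(v-u)]\,f(v\tau),\\ [X]=\tau^2\!\int_0^1\!dz\,z\bar z\,X(z\tau),\qquad Z_1=-i[\bar U],\qquad Z_2=-i[U].\end{gathered}\tag{15}$$

A term with $B$ or $E$ contains only one further field. It can therefore be evaluated in an Abelian background without transverse gradients. The Gaussian integral then replaces $\Pi(t)$ at the vertex by $\Xi(t)$. Since $U_B$ and $U_E$ are odd, only the antisymmetric part of a weight in two times contributes.

The spin term in (12) gives

$$-i\Lambda\tau\,\nu\hat\nu\,\langle{\rm tr}\,\Xi B_{\rm av}\rangle=i\Lambda\,\nu\hat\nu\,[U_B],\qquad\Lambda=\frac{\lambda_1}a+\frac{\lambda_2}b,\tag{16}$$

for either time of $\Xi$.

The field $E$ changes the fractions to $a+\eta(t)$ and $b-\eta(t)$, with $\dot\eta=E$. We define $a$ by $\eta_{\rm av}=0$, so that the free phase and $\kappa$ are unchanged at first order. Three effects remain, with a prime denoting $d/da$.

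- The mean of the Gaussian shifts by a multiple of $\langle{\rm tr}(\Xi\eta)_{\rm av}\rangle$. This has a symmetric weight and vanishes.
- The change of $\nu$ involves $\Xi$ and $\eta$ at the same endpoint. It vanishes for the same reason.
- The change of $\hat\nu$ gives $-\sigma\nu\hat\nu'[U_E]$, because $\langle{\rm tr}\,\Xi(0)\eta(\tau)\rangle=-\langle{\rm tr}\,\Xi(\tau)\eta(0)\rangle=-[U_E]$.

Finally, the measured fraction is $\zeta=a+\eta(\infty)$. Expanding $\omega$ gives $\omega'\sigma\nu\hat\nu\langle{\rm tr}\,\Xi(0)\eta(\infty)\rangle$, where

$$\langle{\rm tr}\,\Xi(0)\eta(\infty)\rangle=Z_5-\frac\tau2\int_0^\infty\! dt\,U_E(t),\qquad Z_5=\frac{\tau^2}2\int_0^1\!dz\,\bar z^2\,U_E(z\tau).\tag{17}$$

The term linear in $\tau$ contributes only at $\xi=0$ and is dropped. Differentiation gives $(\tau\partial_\tau-1)Z_5=[U_E]=Z_2-Z_1$.

### 3.3 Terms with three transverse momenta

Now omit $\eta$ and the spin term. Let $Y=\mathcal U_2(0,\tau)\,\mathcal U_1(\tau,0)$, with the free phase removed, and let $X=k_c\bar\Pi+\bar k_c\Pi$. To second order the Magnus expansion is

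$$\ln Y=-\frac i{ab}\int_0^\tau\!dt\,(X+\Pi_\perp^2)-\frac{b-a}{2a^2b^2}\iint_{t>t'}dt\,dt'\,[X(t),X(t')].\tag{18}$$

Its Gaussian mean at second order is the covariant field

$$Y^{(2)}=-\frac1{2\kappa}\{\Xi,\bar\Xi\}_{\rm av}-\frac{(b-a)\kappa}{2a^2b^2}\,C,\qquad C=\iint dt\,dt'\,{\rm sgn}(t-t')\,[\bar\Pi(t),\Pi(t')].\tag{19}$$

By $PT$, the trace with $\Pi$ at time $0$ is minus the trace with $\Pi$ at time $\tau$. The latter contains $\mathcal U_1\mathcal U_2$ in place of $Y$. These two products first differ at third order, by a double commutator, which has no color trace. We may thus replace $\Pi(0)$ by $[\Pi(0)-\Pi(\tau)]/2=-\tau f_{\rm av}/2$. The contribution to $\mathcal M$ is then $-\tfrac12\sigma\nu\hat\nu\,\tau\langle{\rm tr}\,f_{\rm av}Y^{(2)}\rangle$.

Put $\Gamma(u,v)=\min(u,v)-uv$ and $\tilde\Gamma(u,v)={\rm sgn}(v-u)\,\Gamma(u,v)$. From (15),

$$(\Xi\bar\Xi)_{\rm av}=\tau^2\!\iint du\,dv\,\Gamma\,f(u\tau)\bar f(v\tau).$$

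The function $\tilde\Gamma$ vanishes on the boundary of the unit square and satisfies

$$\partial_u\partial_v\tilde\Gamma=-{\rm sgn}(v-u)+(1-2v)\delta(v-u)-\partial_v[2v\bar v\,\delta(v-u)].$$

Two integrations by parts therefore give

$$C=-\tau^3\!\int\! dv\,v\bar v\,\big([\bar\Pi,f]+[\Pi,\bar f]\big)(v\tau)+\tau^4\!\iint\! du\,dv\,\tilde\Gamma\,[f(u\tau),\bar f(v\tau)].\tag{20}$$

By (10), the first bracket equals $i\dot E-2ij$. After one more integration by parts, the $\dot E$ term contributes $-2i[U_E]$ to $\langle{\rm tr}\,f_{\rm av}C\rangle$. Hence

$$-\frac\tau2\langle{\rm tr}\,f_{\rm av}Y^{(2)}\rangle=\frac{(b-a)\big(Z_3-\tfrac12[U_E]\big)+Z_4}{ab},$$

where

$$\begin{aligned}Z_3&=\frac{\tau^3}2\iint du\,dv\,v\bar v\,\mathcal J\big((v-u)\tau\big)-\frac{i\tau^4}4\int d^3u\;\tilde\Gamma(u_2,u_3)\,\mathcal N(u_1\tau,u_2\tau,u_3\tau),\\ Z_4&=\frac{i\tau^4}4\int d^3u\;\Gamma(u_2,u_3)\,\mathcal D(u_1\tau,u_2\tau,u_3\tau).\end{aligned}\tag{21}$$

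We now collect all terms, using $i[U_B]=-(Z_1+Z_2)/2$. The three rows of the table contribute the following coefficients:

$$\begin{aligned}Z_1:&\quad\nu\Big(\hat\nu'-\frac{\hat\nu}b\Big),&&\nu\Big(\hat\nu'+\frac{\hat\nu}a\Big),&&-\nu\Big(\hat\nu'+\frac{b-a}{ab}\hat\nu\Big),\\ Z_2:&\quad-\nu\Big(\hat\nu'+\frac{\hat\nu}a\Big),&&-\nu\Big(\hat\nu'-\frac{\hat\nu}b\Big),&&\nu\hat\nu'.\end{aligned}$$

The remaining terms are proportional to $\sum\sigma\nu\hat\nu\equiv4Q^2w_3$. Inserting (13), we find

$$\mathcal M=\frac{4Q^2}{ab}\Big\{\omega\big[w_1Z_1+w_2Z_2+w_3\big((b-a)Z_3+Z_4\big)\big]+\omega'\,ab\,w_3Z_5\Big\},\tag{22}$$

with

$$\begin{aligned}w_1&=c_R^2\frac ab+c_L^2\frac ba+\frac{(c_R^2-c_L^2)(m_1^2-m_2^2)}{2abQ^2},\\ w_2&=c_R^2+c_L^2+\frac{m_L}{Q^2}\Big(\frac{c_Lm_1}{a^2}-\frac{c_Rm_2}{b^2}\Big),\\ w_3&=\frac{c_L^2}a-\frac{c_R^2}b+\frac{m_L}{Q^2}\Big(\frac{c_Lm_1}{a^2}+\frac{c_Rm_2}{b^2}\Big)-\frac{(c_R^2-c_L^2)(m_1^2+m_2^2)}{2abQ^2}.\end{aligned}\tag{23}$$

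### 3.4 The boson attached to a light quark

For neutral currents there is one more term of order $g^3$. The boson can be absorbed by a light $q\bar q$ pair with momentum fractions $x_1,x_2$ of either sign. The pair turns into a hard gluon of virtuality $s(y-x)$, where $y=x_1+x_2$, and this gluon produces the heavy quarks. The amplitude interferes with boson–gluon fusion. Because the heavy loop needs a nonzero color trace, the soft gluon must attach to that loop.

The color current induced by the boson is

$$-\bar q\Big[\gamma^\mu\frac1{x_1\slashed P+\slashed q}\slashed\epsilon-\slashed\epsilon\frac1{x_2\slashed P+\slashed q}\gamma^\mu\Big](c_R^qP_R+c_L^qP_L)\,t^aq .$$

It vanishes for $\epsilon_0$, by current conservation and $\slashed Pq=\bar q\slashed P=0$. For $\epsilon_+$, the first term acts only on right-handed quarks and the second only on left-handed quarks. The hard gluon field is thus $\epsilon_+^\mu\mathcal A$, with

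$$\mathcal A=\frac{g^2t^a}{s^2(y-x)}\sum_q\Big[\frac{c_R^q\,\bar q_R\gamma^-t^aq_R}{x_1-x}-\frac{c_L^q\,\bar q_L\gamma^-t^aq_L}{x_2-x}\Big].\tag{24}$$

In (14) we replace $V_+$ by $\mathcal A$ times $V_+$ at $c_R=c_L=1$. Since $\mathcal A$ is of second order, only the first order in $f$ is needed. The table, with $m_R=-m_L=2mg_A$, gives

$$\mathcal M_{\rm int}=\frac{4Q^2\omega}{ab}\Big\langle{\rm tr}\,\mathcal A(0)\Big\{\big[g_V(b-a)-g_A\rho\big]\,\Xi(0)+g_A(\rho-1)\,\Xi(\tau)\Big\}\Big\rangle .\tag{25}$$

## 4 Representation in terms of twist-3 correlators

Write $f=gF_at^a$ and $[dx]=d^3x\,\delta(x_1+x_2+x_3)$, with $|x_i|\le1$. We define real correlators by

$$\begin{aligned}\langle g\,C^{abc}F_a(t_1)F_b(t_2)\bar F_c(t_3)\rangle&=is^3S_c\int[dx]\,e^{-is\sum x_it_i}\,T^{f,d},\qquad C^{abc}=if^{abc},\ d^{abc},\\ \langle g\,F_a(t_3)\,\bar q_{R,L}(t_2)\gamma^-t^aq_{R,L}(t_1)\rangle&=is^2S_c\int[dx]\,e^{-is\sum x_it_i}\,T^q_{R,L}.\end{aligned}$$

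Up to normalization and the order of arguments, these are the correlators of [11]. With $\mathcal S=g^2sS_c/2$, the matrix elements $\mathcal N$ and $\mathcal D$ are $i\mathcal Ss^2$ times the Fourier transforms of $T^f$ and $T^d$. Only the following projections will occur:

$$\begin{aligned}n_0(t)&=\int_0^1\!dv\,\mathcal N(t,0,vt),& n_1(t)&=\int_0^1\!dv\,v\,\mathcal N(0,vt,t),\\ d_0(t)&=\int_0^1\!dv\,[\mathcal D(t,0,vt)+2\mathcal D(0,vt,t)],& d_1(t)&=\int_0^1\!dv\,\bar v\,\mathcal D(0,vt,t).\end{aligned}\tag{26}$$

They define distributions $N_k$, $D_k$ and $J$ on $[-1,1]$ through

$$(n_k,d_k)=i\mathcal Ss^2\!\int\! dy\,e^{iyst}y^3(N_k,D_k),\qquad\mathcal J=i\mathcal Ss\!\int\! dy\,e^{iyst}y^2J .$$

For example,

$$y^3D_1(y)=\int[dx]\,T^d\!\int_0^1\!dv\,\bar v\,\delta(y+vx_2+x_3),\qquad y^2J(y)=\sum_q\int[dx]\,\delta(y-x_3)(T_R^q+T_L^q).$$

Two identities determine $U$ and $\bar U$. First, the total derivative ${\rm tr}\,[\bar\Pi(0),f(0)f(t)]$ has no forward matrix element. We insert $\bar\Pi(0)=\bar\Pi(t)-\int_0^t\bar f$ and use (10). Since $U'$ and $\mathcal J$ are even,

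$$U'(t)=i\mathcal J(t)+\tfrac12\,t\,n_0(t).\tag{27}$$

Second, the substitution $\Pi^-\to\Pi^-+\varepsilon\Pi$, $\bar\Pi\to\bar\Pi+\varepsilon\Pi^+$ is a complex Lorentz transformation. It leaves $f$ fixed and changes $\bar f(t)=e^{-it\Pi^-}\bar f(0)e^{it\Pi^-}$ by

$$2i\varepsilon\bar\varphi(t)-i\varepsilon\int_0^tdt'\,[\Pi(t'),\bar f(t)].$$

In the matrix element $O(t)=\tfrac12g^2P^-S^-\int dy\,e^{iyP^-t}\,y\,\Delta G(|y|)$ it changes $S^-$ by $\varepsilon S_c$. Equating the two variations and using (10) gives

$$i(2+t\partial_t)\bar U=O_\perp+t\mathcal J-it^2n_1,\qquad O_\perp=\mathcal S\int dy\,e^{iyst}\,y\,\Delta G(|y|).\tag{28}$$

Both equations have unique solutions which are odd and regular at $t=0$.

In the triple integrals (21), $PT$ maps the region $u_3<u_2$ onto $u_3>u_2$. Let $z$ be the span of the three points and $v$ the relative position of the middle one, so that the measure is $z\,dz\,dv$ times the common shift. Integrating over the shift gives the weights

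$$\frac{\bar z^3}6+\frac{vz\bar z^2}2,\qquad\frac{\bar z^3}6,\qquad\frac{\bar z^3}6+\frac{\bar vz\bar z^2}2$$

for the orderings $u_1<u_2<u_3$, $u_2<u_1<u_3$ and $u_2<u_3<u_1$. In the last ordering the correlator is symmetric under $v\to\bar v$. Together with (27) and (28) this yields

$$\begin{aligned}Z_1&=\tau^2\!\int_0^1\!dz\,z(\ln z+\bar z)\,\big(O_\perp+t\mathcal J-it^2n_1\big),\\ Z_2&=\frac{\tau^3}6\!\int_0^1\!dz\,\bar z^2(1+2z)\big(\mathcal J-\tfrac i2t\,n_0\big),\\ Z_3&=\frac{\tau^3}6\!\int_0^1\!dz\,\bar z^2(1+2z)\,\mathcal J-\frac{i\tau^4}4\!\int_0^1\!dz\,z\bar z^2\Big(z\,n_1+\frac{2+z}6n_0\Big),\\ Z_4&=\frac{i\tau^4}4\!\int_0^1\!dz\,z\bar z^2\Big(\frac{2+z}6d_0-z\,d_1\Big),\end{aligned}\tag{29}$$

with all functions taken at $t=z\tau$.

We define $\Phi_i$ by

$$\int d\tau\,e^{-i\xi s\tau}\frac{Z_i}{i\tau}=\frac{2\pi\mathcal S}{s^2}\Phi_i(\xi),$$

and write $(K\otimes h)(\xi)=\int_\xi^1(dy/y)\,K(\xi/y)\,h(y)$. If $X(t)=\mathcal Ss^{n-1}\int dy\,e^{iyst}h(y)$, then a term $\tau^{n+1}\int dz\,K(z)X(z\tau)$ contributes

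$$i^{n-1}\partial_\xi^n(K\otimes h)=i^{n-1}\big[K^{(n)}(z)-K^{(n-1)}(1)\,\delta(1-z)\big]\otimes\frac h{y^n}.$$

Here we used that each kernel in (29) vanishes at $z=1$ together with its first $n-2$ derivatives. With $\delta\equiv\delta(1-z)$ the result is

$$\begin{aligned}\Phi_1&=(\ln z+2-2z)\otimes\Delta G-(2\ln z+5-6z)\otimes J-(6\ln z+17-24z+\delta)\otimes N_1,\\ \Phi_2&=(1-2z)\otimes J-\big(4z-\tfrac32-\tfrac12\delta\big)\otimes N_0,\\ \Phi_3&=(1-2z)\otimes J-\big(z-\tfrac14\delta\big)\otimes N_0-\big(6z-3-\tfrac12\delta\big)\otimes N_1,\\ \Phi_4&=\big(z-\tfrac14\delta\big)\otimes D_0-\big(6z-3-\tfrac12\delta\big)\otimes D_1,\\ \Phi_5&=\frac1\xi\int_\xi^1d\xi'\,(\Phi_2-\Phi_1)(\xi').\end{aligned}\tag{30}$$

The last line follows from the differential equation for $Z_5$, since $\tau\partial_\tau$ becomes $-\xi\partial_\xi$. None of the $\Phi_i$ depends on the masses or the couplings.

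## 5 The structure functions $g_2$ and $g_3$

Eqs. (4), (14) and (22) give the main result,

$$\boxed{\,G_+^\perp[\omega]=\frac{\alpha_s}{8\pi}\int_0^1\!da\,\Big\{\omega(a)\Big[w_1\Phi_1+w_2\Phi_2+w_3\big((b-a)\Phi_3+\Phi_4\big)\Big]+\omega'(a)\,ab\,w_3\,\Phi_5\Big\}+G_+^{\rm int}\,}\tag{31}$$

The $\Phi_i$ are evaluated at $\xi=x\rho(a)$. They vanish for $\xi>1$, so the endpoints $a=0,1$ do not contribute. The terms with $\Delta G$ are of twist 2, and all others are of twist 3. The function $G_-^\perp$ follows by exchanging right-handed and left-handed couplings.

The term $G^{\rm int}_+$ is present for neutral currents only. In (25) the transform replaces $\Xi(0)$ and $\Xi(\tau)$ by the weights $-(1-\xi/y)$ and $\xi/y$. This gives

$$G_+^{\rm int}=\frac{\alpha_s}{8\pi}\int_0^1\!da\,\omega(a)\!\int_\xi^1\!\frac{dy}{y^2}\Big[g_A\rho-g_V(b-a)\frac{y-\xi}{y-x}\Big]\sum_q\big(g_V^qK_V^q+g_A^qK_A^q\big),\tag{32}$$

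$$K^q_{V,A}(y,x)={\rm PV}\!\int[dx]\,\delta(y+x_3)\Big[\frac{T_R^q}{x_1-x}\mp\frac{T_L^q}{x_2-x}\Big].$$

The pole parts of the light quark propagators belong to the $T$-odd asymmetry and are omitted.

**Charged currents.** Set $c_R=0$ in (23) for $G_+^\perp$, and then exchange the couplings for $G_-^\perp$. For $m_1\ne m_2$ both $T^f$ and $T^d$ enter both $g_2$ and $g_3$. If one flavor is light, (31) is the gluon fusion part of the cross section, with the light mass as collinear regulator.

**Inclusive neutral currents.** Put $r=m^2/Q^2$, $z=1/\rho$, $z_0=1/(1+4r)$, and

$$\beta=\sqrt{1-\frac{4rz}{1-z}},\qquad h=\beta+2r\ln\frac{1+\beta}{1-\beta}.$$

Only integrands even under $a\leftrightarrow b$ survive, and $da/ab\to2\,dz/(\beta z\bar z)$. The parity odd part of $w_3$ is $-2g_Vg_A\rho/ab$. The parity odd parts of $w_1$ and $w_2$ are odd under $a\leftrightarrow b$. We obtain

$$g_3=\frac{\alpha_s}{2\pi}\,g_A\int_x^{z_0}\!dz\,\Big[-\frac{4g_V\,x}{\beta z^2\bar z}\,\Phi_4+h\sum_qg_V^qK_V^q\Big],\tag{33}$$

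$$\begin{aligned}g_1+g_2=\frac{\alpha_s}{8\pi}\int_x^{z_0}\!dz\,\bigg\{&\frac{g_V^2+g_A^2}{\beta z\bar z}\Big[(1+\beta^2)\Phi_1+(1-\beta^2)\Phi_2+2\beta^2\Phi_3\Big]\\&+\frac{2g_A^2}{\beta z^2}\Big[(1+\beta^2)\Phi_2+2\beta^2\Phi_3\Big]+\frac{g_Ah}{x}\sum_qg_A^qK_A^q\bigg\},\end{aligned}\tag{34}$$

with $\Phi_i=\Phi_i(x/z)$ and $K^q=K^q(x/z,x)$. For the $\gamma Z$ interference, set $g_V=e_Q$ and $g_V^q=e_q$ in (33).

The twist-2 relation predicts $g_3=0$ at this order, since $g_4$ vanishes. Eq. (33) shows that the heavy flavor part of $g_3$ is instead purely of twist 3. Both kernels in $\Phi_4$ have fourth moment $-1/20$, and $d_0,d_1$ are even, so that $\int_0^1d\xi\,\xi^3\Phi_4=-\frac1{16}\int[dx]\,T^d$. The three-gluon term of (33) therefore measures the local operator $d^{abc}F_aF_b\bar F_c$:

$$\int_0^1dx\,x^2g_3\Big|_{T^d}=\frac{\alpha_s}{16\pi}\,g_Vg_A\int_0^1\!\frac{a^2b^2\,da}{(ab+r)^3}\int[dx]\,T^d .\tag{35}$$

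**Tagged quarks in photon exchange.** At this order the antiquark carries the fraction $1-\zeta$. In the difference between quark and antiquark, all terms of (31) cancel except $\Phi_4$ and (32). With $g_T=g_1+g_2$ and $\xi=x(1+r/\zeta\bar\zeta)$,

$$\frac{d(g_T^Q-g_T^{\bar Q})}{d\zeta}=\frac{\alpha_se_Q}{4\pi}(1-2\zeta)\bigg[\frac{e_Q\,\Phi_4(\xi)}{\zeta\bar\zeta}-\sum_qe_q\int_\xi^1\frac{dy}{y^2}\,\frac{y-\xi}{y-x}\,K_V^q\bigg].\tag{36}$$

The $C$-odd correlators are thus accessible without weak boson exchange, and with no twist-2 background at $O(\alpha_s)$.

**Checks.**

1. For longitudinal polarization, the spin dependent part of $\Pi(0)\bar\Pi(\tau)$ in the trace is $-[O]$. The vertices (13) then give
$$G_+^\parallel=\frac{\alpha_s}{8\pi}\int da\,\omega\,w_1\,(2z-1)\otimes\Delta G .$$
This has the dependence on $\zeta$ and the masses found for $g_1$ and $g_4$ in [6]. For a photon it integrates to the coefficient function of [3]. In the same way,
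$$H_+=-\frac{\alpha_s}{8\pi}\int da\,\omega'\,ab\,w_3\,(1-z)\otimes\Delta G .$$
Inserted into (8), these give the kernels $\ln z+2-2z$ and $\ln z+1-z$. They are the $\Delta G$ terms of $\Phi_1$ and $\Phi_5$, which were derived without using (8).

2. For inclusive photon exchange, only $Z_1+Z_3$ and $Z_3-Z_2$ occur. Their three-gluon parts have the integrands
$$z^2\Big(z\ln z+z\bar z+\frac{\bar z^2}4\Big)n_1+\frac{z\bar z^2(2+z)}{24}\,n_0,\qquad z^2\bar z^2\Big(n_1-\frac{n_0}2\Big).$$
Up to overall factors, these are the light-ray operators (3.15) and (3.13) of the massless calculation [10].

3. Let $d=\int_0^1dy\,y^2J$, with $d^q$ the contribution of one flavor. In this normalization the twist-3 Born term of $\int dx\,x^2g_2$ is $\frac16\sum_qe_q^2d^q$. The kernels of $N_0$ and $N_1$ have vanishing third moments. For $m\to0$, the twist-3 part of (34) gives $-\frac{\alpha_s}{36\pi}e_Q^2\,d\,\ln(Q^2/m^2)$. This reproduces the term $2N_f/3$ in the singlet anomalous dimension [20].

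4. For a chiral current and $m_2\to0$, the logarithm comes from $b\to0$. It equals $c_R^2+(c_R^2-c_L^2)m_1^2/2Q^2$ times the single function $\Phi_1+\Phi_3-\Phi_4$, taken at $x(1+m_1^2/Q^2)$. It can therefore be absorbed into one light quark distribution, as factorization requires.

5. In the axial term of (32) the pole of the hard gluon at $y=x$ has cancelled, as the Landau–Yang theorem requires.

## 6 Conclusions

We have obtained the $O(\alpha_s)$ heavy flavor contributions to the transverse spin structure functions through twist 3, for general electroweak currents, two masses and a tagged quark. The twist-2 result of [1] is the $\Delta G$ term of (31) for a photon and $\omega=1$. Tagging changes the twist-2 relation into (8), at every order in $\alpha_s$. At twist 3, the parity violating function (33) and the charge asymmetry (36) are given entirely by $C$-odd correlators, which inclusive photon exchange does not see.

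We have not calculated virtual heavy quark loops without a heavy final state, or the light-quark-initiated channels of the charged current. A numerical estimate requires input for the $C$-odd correlators and is not attempted here.
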